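# The mod p homology of connective Morava E-theory at all heights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mod $p$ homology of connective Morava $E$-theory, as an algebra and as a comodule over the dual Steenrod algebra, at every height and every prime. The Künneth spectral sequence over $BP$ always collapses. There are no multiplicative extensions at odd primes. At $p=2$ there are nontrivial extensions, and we determine all of them. The description holds for the whole Whitehead tower of any even Landweber exact ring spectrum.

## 1. Introduction

Fix a prime $p$. Write $H=H\mathbb F_p$, $H_*X=H_*(X;\mathbb F_p)$ and $\mathcal A_*=H_*H$. Let $X_{\ge m}$ be the $m$-connective cover of $X$. Let $e_n=(E_n)_{\ge0}$ be connective Morava $E$-theory of height $n$.

### 1.1. Previous results

The case $n=1$ is Adams's computation of the homology of connective $K$-theory [A, Part III, §16]. At higher heights, the best results I know are those of Katthän and Tilson [KT]. For $e=e_n$ they study the Künneth spectral sequences

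$$\operatorname{Tor}^{BP_*}(H_*BP,\pi_*e)\Rightarrow H_*e,\qquad \operatorname{Tor}^{BP_*}(\mathbb F_p,\pi_*e)\Rightarrow \pi_*(H\wedge_{BP}e). \tag{1}$$

They compute the $E^2$-terms in terms of Koszul cycles $f_I$. Using Massey products, they prove that the first spectral sequence collapses for $n\le4$ and the second for $n\le5$. This gives an associated graded algebra of $H_*e_n$ for $n\le 4$. They treat some multiplicative extensions and leave others open. They do not determine the Steenrod coaction.

We remove the bound on the height, solve all the extension problems, and determine the coaction.

### 1.2. Notation

Unadorned tensor products are over $\mathbb F_p$. Put $w_i=p^i-1$, so that $w_{i+1}>2w_i$.

Let $t_i,\tau_i\in\mathcal A_*$ be the conjugates of Milnor's generators, of degrees $2w_i$ and $2w_i+1$. At $p=2$ this means $t_i=\bar\xi_i^{\,2}$ and $\tau_i=\bar\xi_{i+1}$. Thus $\tau_i^2=0$ for odd $p$, and $\tau_i^2=t_{i+1}$ for $p=2$.

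Let $P=H_*BP=\mathbb F_p[t_1,t_2,\dots]$. Let $C_i\subset\mathcal A_*$ be the $P$-algebra generated by the $\tau_j$ with $j\ge i$, and put $C=C_1=H_*H\mathbb Z_{(p)}$. The increasing products $\tau_I=\prod_{i\in I}\tau_i$, for finite sets $I$ of positive integers, form a $P$-basis of $C$. Writing $\triangle$ for symmetric difference, we have $\tau_I\tau_J=\varepsilon(I,J)\,\tau_{I\triangle J}$, where

$$\varepsilon(I,J)=\begin{cases}(-1)^{\#\{(a,b)\in I\times J\,:\,a>b\}}&p\text{ odd},\ I\cap J=\emptyset,\\ 0&p\text{ odd},\ I\cap J\neq\emptyset,\\ \prod_{l\in I\cap J}t_{l+1}&p=2.\end{cases}$$

Let $\partial_i=\partial/\partial\tau_i$, a $P$-linear graded derivation of $C$.

A *ring spectrum* is $p$-local, homotopy associative and homotopy commutative. A ring spectrum $E$ with even homotopy admits a ring map $\varphi\colon BP\to E$, and we fix any such map. Let $v_i$ be the Hazewinkel or the Araki generators of $BP_*$. We call $E$ *Landweber exact* if each of $p,v_1,v_2,\dots$ acts injectively on the quotient of $\pi_*E$ by its predecessors.

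### 1.3. Results

**Theorem A.** *Let $E$ be an even Landweber exact ring spectrum. For $m\in\mathbb Z$ consider the complex of comodules*

$$K_m=\big(\pi_*(E_{\ge 2m})/p\big)\otimes C,\qquad d=\sum_{i\ge1}v_i\,\partial_i,$$

*where the first factor has trivial coaction. There are isomorphisms of $\mathcal A_*$-comodules*

$$H_*(E_{\ge2m})\cong H(K_m).$$

*They are compatible with the maps $E_{\ge 2m+2}\to E_{\ge 2m}$ and with the products $E_{\ge2m}\wedge E_{\ge 2m'}\to E_{\ge2m+2m'}$. In particular, $H_*(E_{\ge0})\cong H(K_0)$ as comodule algebras.*

Suppose now that $E$ is also *periodic*, with a chosen unit $u\in\pi_2E$. Put

$$e=E_{\ge0},\qquad R=\pi_0E/p,\qquad u_i=v_iu^{-w_i}\in R.$$

For $1\le i\le\infty$ let $\mathfrak b_i=(u_l:1\le l<i)\subset R$, and choose an $\mathbb F_p$-linear complement $S_i$ to $\mathfrak b_i$ in $R$.

**Theorem B.** *Let $E$ be even, periodic and Landweber exact.*

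1. *$H_*e$ is the graded-commutative $R[u]\otimes P$-algebra with a generator $f_I$ of degree $\sum_{l\in I\setminus\{\min I\}}(2p^l-1)$ for each nonempty finite set $I$ of positive integers, and with the following complete set of relations. Here $i=\min I$, $j=\min J$ and $J'=J\setminus\{j\}$.*

$$f_{\{i\}}=u_i,\qquad u^{w_i}f_I=0,\qquad f_If_J=u_j\,\varepsilon(I,J')\,f_{I\triangle J'}\quad\text{if } i\le j. \tag{2}$$

2. *$H_*e$ is a free $P$-module. A basis consists of the elements $u^ksf_I$, with $0\le k<w_{\min I}$ and $s$ in a basis of $S_{\min I}$, together with the elements $u^ks$, with $k\ge0$ and $s$ in a basis of $S_\infty$.*

3. *Elements of $R[u]$ are primitive, and $P$ has its usual coaction. For $i=\min I$ we have $\psi(f_I)=(1\otimes\delta_i)\psi(\tau_I)$. Here $\delta_i\colon C_i\to H_*e$ is the $P$-linear map with $\delta_i(1)=0$ and $\delta_i(\tau_J)=u^{w_{\min J}-w_i}f_J$.*

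**Theorem C.** *In the situation of Theorem B, suppose that the action of $BP$ on $E$ through $\varphi$ refines to a structured module action. This holds if $\varphi$ is a map of associative $S$-algebras, as in [KT].*

*Then both spectral sequences (1) collapse at $E^2$. For odd $p$, the ring $H_*e$ is isomorphic to the first $E^2$-term. For all $p$, the natural map identifies $\pi_*(H\wedge_{BP}e)$ with $H_*e/(t_1,t_2,\dots)$, and this quotient ring is isomorphic to the second $E^2$-term.*

These results apply to the Lubin–Tate theory of any formal group of finite height over any perfect field of characteristic $p$. For the theory considered in [KT] we obtain the following.

**Corollary D.** *Let $n\ge1$, and orient $E_n$ so that $R=\mathbb F_{p^n}[[u_1,\dots,u_{n-1}]]$, $u_n=1$, and $u_i=0$ for $i>n$.*

1. *$H_*e_n$ is the graded-commutative algebra over $R[u]\otimes H_*BP\langle n\rangle$ with generators $f_I$, for $\emptyset\ne I\subseteq\{1,\dots,n\}$, and relations (2).*

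2. *For odd $p$ there is a ring isomorphism $H_*e_n\cong H_*BP\langle n\rangle\otimes\operatorname{Tor}^{BP\langle n\rangle_*}(\mathbb F_p,\pi_*e_n)$.*

3. *For $p=2$ and $n\ge2$, the class $f_{\{1,2\}}$ has square $u_1^2t_3$ and is not nilpotent. The graded ring $H_*e_n$ is not isomorphic to $H_*BP\langle n\rangle\otimes B$ for any algebra $B$ concentrated in finitely many nonnegative degrees.*

4. *The Adams spectral sequence of $e_n$ collapses at $E_2$, and all torsion in $H_*(e_n;\mathbb Z)$ is killed by $p$.*

Part 3 shows that the ring splitting $H_*e_n\cong H_*BP\langle n\rangle\otimes\pi_*(H\wedge_{BP\langle n\rangle}e_n)$, stated in [KT, §3.3] for $n\le 4$, fails when $p=2$ and $n\ge2$.

**Method.** The Koszul cycles $f_I$ and the computation of their products in Tor come from [KT], but our proofs do not depend on that paper. We lift the $f_I$ canonically to $H_*e$, using the boundary maps for $BP\to BP\langle i-1\rangle$. We then prove the product formula in the universal example, the Whitehead tower of $BP$. There the coaction and an extra grading exclude every error term.

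## 2. Standard inputs

The Koszul sign rule is used throughout. We use the following facts.

**The coproduct** [M; R, §3.1]. With $t_0=1$,

$$\psi(t_k)=\sum_{i+j=k}t_i\otimes t_j^{p^i},\qquad \psi(\tau_k)=1\otimes\tau_k+\sum_{i+j=k}\tau_i\otimes t_j^{p^i}.$$

So $P$ and the $C_i$ are left comodule algebras. Their only primitives are the scalars, since this is true of $\mathcal A_*$. Each $\partial_i$ is a comodule map, because the derivations $\psi\partial_i$ and $(1\otimes\partial_i)\psi$ agree on generators.

**Truncated Brown–Peterson spectra.** $BP$ is an $\mathbb E_4$-ring [BM]. The quotients $BP\langle i\rangle=BP/(v_{i+1},v_{i+2},\dots)$ form a tower of $BP$-modules under $BP$, ending in $H\mathbb Z_{(p)}$. The map to $H\mathbb Z_{(p)}$ identifies $H_*BP\langle i\rangle$ with $C_{i+1}$ [W, Proposition 1.7].

**The Hurewicz map** [R, §4.1 and §A2.2]. We have $H_*(BP;\mathbb Z_{(p)})=\mathbb Z_{(p)}[t_1,t_2,\dots]$, with generators reducing to those of $P$. The Hurewicz image of $v_i$ is congruent to $pt_i$ modulo $p^2$.

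**Connective covers.** If $X$ is $m$-connective, then $[X,Y_{\ge m}]\to[X,Y]$ is a bijection. Hence products, module actions and maps lift uniquely and compatibly to connective covers.

We will also use an elementary observation.

> **(∗)** Let $D$ be a nonzero comodule map with bounded-below source. If $z$ has least degree among homogeneous elements with $D(z)\ne0$, then $D(z)$ is primitive.

Indeed, $\psi(z)-1\otimes z$ involves only elements of the source of lower degree.

In §§3–5, $E$ is even, periodic and Landweber exact. We write

$$K=K_0=R[u]\otimes C,\qquad d=\sum_l u_lu^{w_l}\partial_l.$$

Both $H_*e$ and $H(K)$ are graded-commutative comodule algebras over $R[u]\otimes P$.

## 3. The operators $\delta_i$

Since $\pi_0E$ is torsion-free, $H_*(H\pi_0E)=R\otimes C$. Consider the cofibre sequence $\Sigma^2e\xrightarrow{u}e\to H\pi_0E$, and the short exact sequence of complexes given by $u\colon K\to K$. For each of $M=H_*e$ and $M=H(K)$, we obtain an exact sequence of $R$-modules

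$$\cdots\to M\xrightarrow{\,u\,}M\xrightarrow{\,q\,}R\otimes C\xrightarrow{\,b\,}M\xrightarrow{\,u\,}\cdots. \tag{3}$$

Here $q$ is a map of comodule algebras over $R\otimes P$, and $b$ has degree $-3$.

**Lemma 1.** *For each of $M=H_*e$ and $M=H(K)$, there are $P$-linear comodule maps $\delta_i\colon C_i\to M$, $i\ge1$, of degree $-2w_i-1$, such that:*

- **(a)** $\delta_i(1)=0$ *and* $\delta_i(\tau_i)=u_i$;
- **(b)** $u^{w_i}\delta_i=0$;
- **(c)** $\delta_i|_{C_j}=u^{w_j-w_i}\delta_j$ *for* $j\ge i$;
- **(d)** $q\delta_i=u_i\partial_i$;
- **(e)** $b(1\otimes x)=u^{w_i-1}\delta_i(x)$ *for* $x\in C_i$.

*For $M=H_*e$, the $\delta_i$ are natural for ring maps preserving $\varphi$ and $u$.*

*Proof.* First let $M=H(K)$. For $x\in C_i$, the element $dx$ is divisible by $u^{w_i}$. Since $K$ has no $u$-torsion, $u^{-w_i}dx$ is a cycle. Define $\delta_i(x)=[u^{-w_i}dx]$. All five properties are immediate.

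Now let $M=H_*e$. Let $F_i$ be the fibre of the $BP$-module map $BP\to BP\langle i-1\rangle$. Its homotopy is the ideal $(v_i,v_{i+1},\dots)$, so $F_i$ is $2w_i$-connective. The boundary map

$$\gamma_i\colon C_i=H_*BP\langle i-1\rangle\longrightarrow H_{*-1}F_i$$

is a $P$-linear comodule map. It is surjective, with kernel $P$.

Let $h(v_i)\in H_{2w_i}F_i$ be the Hurewicz image of $v_i$. We claim that $\gamma_i(\tau_i)=\pm h(v_i)$, with sign independent of $i$. Smash the fibre sequence with $H\mathbb Z_{(p)}$, and represent the result by a short exact sequence of free chain complexes. In the middle complex, a cycle representing $v_i$ has the form $py+\partial c$, where $y$ is a cycle reducing to $t_i$. The image of $c$ in the quotient complex is a mod $p$ cycle. Its Bockstein is $-t_i$, and the connecting map sends it to $h(v_i)$.

The degree $2w_i+1$ part of $C_i$ is $\mathbb F_p\tau_i$. By the coproduct formula, the Bockstein of $\tau_i$ is $\pm t_i$, with sign independent of $i$. This proves the claim. We fix the overall sign of the topological boundary maps, including $b$, so that $\gamma_i(\tau_i)=h(v_i)$.

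The composite $F_i\to BP\to E$ lifts uniquely to $E_{\ge2w_i}$, and the lift respects the $BP$-actions up to homotopy. Multiplication by $u^m$ identifies $\Sigma^{2m}e$ with $E_{\ge2m}$. Under these identifications, the map $E_{\ge 2m}\to E_{\ge 2m'}$ becomes multiplication by $u^{m-m'}$. Define $\delta_i$ as the composite

$$C_i\xrightarrow{\gamma_i}H_{*-1}F_i\longrightarrow H_{*-1}(E_{\ge2w_i})\cong H_{*-2w_i-1}e.$$

This is a natural $P$-linear comodule map, and it satisfies (a).

The map $u^{w_i}\delta_i$ factors through $C_i\to H_{*-1}F_i\to H_{*-1}BP$, which is zero. This proves (b).

Property (c) is naturality of the boundary map for $BP\langle j-1\rangle\to BP\langle i-1\rangle$.

The map $\varphi$ sends the Postnikov fibre sequence $F_1\to BP\to H\mathbb Z_{(p)}$ to $E_{\ge2}\to e\to H\pi_0E$. This gives (e) for $i=1$, and (c) then gives it for all $i$.

Finally, $q\delta_i-u_i\partial_i\colon C_i\to R\otimes C$ is a comodule map, and the primitives of its target lie in degree zero. If it were nonzero, then by (∗) it would be nonzero in source degree $2w_i+1$, that is, on $\tau_i$. This contradicts (a), so (d) holds. ∎

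In both cases define

$$f_I=\delta_{\min I}(\tau_I).$$

Properties (a) and (b) give the first two relations in (2). In particular, $u_lu^{w_l}=0$ in $M$. Since $\delta_i$ is a comodule map, (a) and (c) give Theorem B(3).

## 4. Additive structure and primitives

In this section $M$ is either $H_*e$ or $H(K)$. We use only (3) and Lemma 1.

Landweber exactness implies that multiplication by $u_l$ is injective on $S_l$, and that

$$\mathfrak b_i=\bigoplus_{l<i}u_lS_l\qquad(1\le i\le\infty). \tag{4}$$

**Lemma 2.** *The elements listed in Theorem B(2) form a $P$-basis of $M$.*

*Proof.* Regard (3) as an exact couple. For $k\ge0$ put

$$B_k=q(\ker u^k),\qquad Z_k=b^{-1}(u^kM).$$

Then $B_k\subset\operatorname{im}q\subset Z_k$. The differential on $Z_k/B_k$ sends $[z]$ to $[q(y)]$, where $b(z)=u^ky$. Its kernel is $Z_{k+1}/B_k$, and its image is $B_{k+1}/B_k$.

We claim that, for $w_{i-1}\le k<w_i$,

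$$B_k=\bigoplus_{l<i}u_lS_l\otimes C_{l+1},\qquad Z_k=B_k\oplus(S_i\otimes C_i). \tag{5}$$

This holds for $k=0$. Assume it for some $k$ in the stated range. By (4) we have $\mathfrak b_i\otimes C_i\subset B_k$, so $Z_k/B_k=(R/\mathfrak b_i)\otimes C_i$.

If $k<w_i-1$, the differential is zero by (e). If $k=w_i-1$, it is $u_i\partial_i$ by (d) and (e). Now $u_i$ acts injectively on $R/\mathfrak b_i$, and $C_i=C_{i+1}\oplus\tau_iC_{i+1}$. So the kernel is $(R/\mathfrak b_i)\otimes C_{i+1}$ and the image is $u_i(R/\mathfrak b_i)\otimes C_{i+1}$. In either case (5) follows for $k+1$.

Next we show that

$$\operatorname{im}q=\Big(\bigoplus_{i\ge1}u_iS_i\otimes C_{i+1}\Big)\oplus(S_\infty\otimes P). \tag{6}$$

The right side lies in the image, because $q$ is the identity on $R\otimes P$ and

$$q\big(s\,\delta_i(\tau_ix)\big)=u_is\otimes x\qquad(s\in S_i,\ x\in C_{i+1}). \tag{7}$$

In any fixed degree, $C_i=P$ for large $i$. The reverse inclusion therefore follows from $\operatorname{im}q\subset Z_k$ for large $k$, together with (4) and (5).

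By exactness, $u^ky\mapsto q(y)$ defines an isomorphism

$$u^kM/u^{k+1}M\cong(\operatorname{im}q)/B_k\cong\Big(\bigoplus_{i\,:\,w_i>k}u_iS_i\otimes C_{i+1}\Big)\oplus(S_\infty\otimes P).$$

By (7), the proposed basis elements with exponent $k$ map to a $P$-basis of the right side. The $u$-adic filtration of $M$ is finite in each degree, so the lemma follows. ∎

This proves Theorem B(2). Write $M=\bigoplus_{1\le i\le\infty}L_i$, where

$$L_i=\bigoplus_{k<w_i}u^kS_i\cdot\delta_i(\tau_iC_{i+1}),\qquad L_\infty=\bigoplus_{k\ge0}u^kS_\infty\otimes P.$$

Put $G_i=\bigoplus_{i\le j\le\infty}L_j$.

**Lemma 3.** *Each $G_i$ is a subcomodule, and there are comodule isomorphisms*

$$G_i/G_{i+1}\cong\bigoplus_{0\le k<w_i}\Sigma^{2k}S_i\otimes C_{i+1}.$$

*The primitives of $M$ are the image of $R[u]$. This image is $R[u]/(u_lu^{w_l}:l\ge1)$.*

*Proof.* We first show that

$$R[u]\cdot\delta_i(C_{i+1})\subset G_{i+1}. \tag{8}$$

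We have $C_{i+1}=P\oplus\bigoplus_{j>i}\tau_jC_{j+1}$ and $\delta_i(P)=0$. For $j>i$, $x\in C_{j+1}$ and $r\in R$, property (c) gives

$$ru^k\delta_i(\tau_jx)=ru^{k+w_j-w_i}\delta_j(\tau_jx).$$

Since $w_j-w_i>w_{j-1}$, this power of $u$ kills $\mathfrak b_j$ in $M$. We may therefore replace $r$ by its component in $S_j$. The resulting element lies in $L_j$, or is zero by (b). This proves (8).

It follows that

$$G_i=L_\infty+\sum_{j\ge i}\sum_{k<w_j}u^kS_j\cdot\delta_j(C_j),$$

which is a sum of subcomodules. The description of $G_i/G_{i+1}$ follows from Lemma 2, from (8), and from the comodule isomorphism $\partial_i\colon C_i/C_{i+1}\to C_{i+1}$.

Let $z$ be a homogeneous primitive. It has finitely many nonzero components $z_i\in L_i$. Suppose the first has finite index $i$. Its class in $G_i/G_{i+1}$ is primitive, so

$$z_i=u^ks\,\delta_i(\tau_i)=u^ksu_i$$

for some $k$ and some $s\in S_i$. This element is in the image of $R[u]$, so it is primitive. Subtract it and repeat. We end with a primitive in $L_\infty$, which has the form $u^ks$ with $s\in S_\infty$.

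Finally, by (4) and Lemma 2, the kernel of $u^kR\to M$ is $u^k\bigoplus_{w_l\le k}u_lS_l$. This is the degree $2k$ part of the ideal $(u_lu^{w_l}:l\ge1)$. ∎

## 5. The product formula

### 5.1. Weights

Let $T=\bigvee_{m\in\mathbb Z}S^{2m}$, with the homotopy commutative product given by the maps $S^{2m}\wedge S^{2m'}\to S^{2m+2m'}$ of degree one. Let $X$ be an even Landweber exact ring spectrum. Then $X\wedge T$ is even, periodic and Landweber exact, with homotopy $(\pi_*X)[u^{\pm1}]$. Moreover

$$(X\wedge T)_{\ge0}=\bigvee_{m\in\mathbb Z}\Sigma^{-2m}X_{\ge2m}. \tag{9}$$

Give the summand indexed by $m$ *weight* $m$. Products add weights. The class $u$ has weight $-1$, the class $u_i$ has weight $w_i$, and $P$ has weight $0$. By construction, $\delta_i$ takes values in weight $w_i$.

### 5.2. The formula

**Proposition 4.** *In both $H_*e$ and $H(K)$, for $i\le j$, $x\in C_i$ and $y\in C_j$,*

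$$\delta_i(x)\,\delta_j(y)=u_j\,\delta_i(x\,\partial_jy).$$

*Proof.* In $K$ the element $u^{-w_j}dy$ is a cycle, so

$$(u^{-w_i}dx)(u^{-w_j}dy)=u^{-w_i}d\big(x\cdot u^{-w_j}dy\big)=\sum_{l\ge j}u_lu^{w_l-w_j-w_i}\,d(x\,\partial_ly).$$

For $l>j$ the exponent of $u$ is nonnegative, so that term is a boundary. The term $l=j$ gives the formula in $H(K)$.

We turn to $H_*e$. The powers of $u$ define a ring map $T\to E$. Together with $\varphi$, it gives a ring map $BP\wedge T\to E$ preserving $\varphi$ and $u$. By naturality we may assume that $E=BP\wedge T$. Then $R=\mathbb F_p[u_1,u_2,\dots]$, and $H_*e$ is graded by weight.

Define $D\colon C_i\otimes C_j\to H_*e$ by

$$D(x\otimes y)=(-1)^{|x|}\big(\delta_i(x)\delta_j(y)-u_j\delta_i(x\,\partial_jy)\big).$$

Writing $\mu$ for multiplication, we have $D=\mu(\delta_i\otimes\delta_j)-u_j\delta_i\mu(1\otimes\partial_j)$. So $D$ is a $P$-bilinear comodule map. It takes values in weight $w_i+w_j$. By (b),

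$$u^{w_i}D=0. \tag{10}$$

Suppose that $D\neq0$, and choose $z$ of least degree with $D(z)\ne0$. By $P$-bilinearity we may take $z=\tau_I\otimes\tau_J$. Three cases cannot occur:

- If $J=\emptyset$, both terms of $D(z)$ vanish.
- If $J=\{j\}$, the two terms cancel by (a).
- If $I=\emptyset$, the first term vanishes. Since $\partial_j\tau_J\in C_{j+1}$, property (c) shows that the second is a multiple of $u_ju^{w_{j+1}-w_i}=0$.

Thus $I$ is nonempty, and $J$ contains an integer greater than $j$. Hence $|\tau_I|\ge2w_i+1$ and $|\tau_J|\ge2w_{j+1}+1$.

By (∗), $D(z)$ is primitive. By Lemma 3, it lies in the subring

$$\mathbb F_p[u,u_1,u_2,\dots]/(u_lu^{w_l}:l\ge1)\subset H_*e. \tag{11}$$

In particular its degree is even, say $2k$. Since $2k=|z|-2w_i-2w_j-2$, the bounds above give

$$k\ge w_{j+1}-w_j>w_j.$$

Let $l$ be least with $w_l>k$. Then $l>j$, and $D(z)=u^kc$ for a nonzero polynomial $c\in\mathbb F_p[u_l,u_{l+1},\dots]$. This polynomial is homogeneous of weight $k+w_i+w_j$, and

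$$0<k+w_i+w_j<w_l+2w_j<2w_l<w_{l+1}.$$

The only monomial in $u_l,u_{l+1},\dots$ of weight strictly between $0$ and $2w_l$ is $u_l$. Therefore $c=\lambda u_l$ with $\lambda\in\mathbb F_p^\times$, and $k+w_i+w_j=w_l$. But then

$$u^{w_i}D(z)=\lambda\,u_l\,u^{w_l-w_j},$$

which is nonzero in (11). This contradicts (10), so $D=0$. ∎

## 6. Proofs of Theorems A and B

Take $x=\tau_I$ and $y=\tau_J$ in Proposition 4, with $i=\min I\le j=\min J$. We have $\partial_j\tau_J=\tau_{J'}$ and $\min(I\triangle J')=i$. This gives the third relation in (2), in both $H_*e$ and $H(K)$.

Let $U$ be the algebra presented in Theorem B(1). We now have maps of $R[u]\otimes P$-algebras

$$H_*e\longleftarrow U\longrightarrow H(K). \tag{12}$$

We claim that the elements listed in Theorem B(2) span $U$ over $P$. By the product relation, $U$ is spanned over $P$ by the elements $ru^k$ and $ru^kf_I$, with $r\in R$. For $l<i=\min I$, the relations give

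$$u_lf_I=f_{\{l\}}f_I=u_i\,f_{\{l\}\cup(I\setminus\{i\})}.$$

Write $r=s+\sum_{l<i}u_lr_l$ with $s\in S_i$. Then $ru^kf_I$ equals $u^ksf_I$ plus multiples of generators whose index sets have smaller minimum. The term $u^ksf_I$ vanishes unless $k<w_i$. Induction on $i$ therefore deals with the elements $ru^kf_I$.

For $ru^k$, write $r=s+\sum_lu_lr_l$ with $s\in S_\infty$, and use $u_l=f_{\{l\}}$. This proves the claim.

By Lemma 2, both maps in (12) send this spanning set to a $P$-basis. So both are isomorphisms. This proves Theorem B(1), and completes the proof of Theorem B.

The resulting ring isomorphism $H_*e\cong H(K)$ preserves the coaction. Indeed, both coactions are ring maps, and on generators both are given by the formulas of Theorem B(3).

Now let $E$ be any even Landweber exact ring spectrum, and apply this isomorphism to $E\wedge T$. Give $C$ weight zero in the complex $K$. The isomorphism preserves weights, since it matches homogeneous generators of equal weight. By (9), its weight $m$ part is

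$$\Sigma^{-2m}H_*(E_{\ge2m})\cong\Sigma^{-2m}H(K_m).$$

Multiplicativity gives compatibility with products. Linearity over $u$ gives compatibility with the maps of the Whitehead tower. This proves Theorem A. ∎

## 7. Proof of Theorem C

For a $BP$-module $X$ there is a natural, strongly convergent Künneth spectral sequence [EKMM, IV.4.1]

$$E^2(X)=\operatorname{Tor}^{BP_*}(P,\pi_*X)\Rightarrow H_*X.$$

The ring $BP_*$ acts on $P$ through $\mathbb F_p$. If $\pi_*X$ is torsion-free, the Koszul resolution of $\mathbb F_p$ identifies $E^2(X)$, as a $P$-module, with the homology of

$$K(X)=(\pi_*X/p)\otimes C,\qquad d=\sum_l v_l\partial_l.$$

Here $\tau_I$ has homological degree $\#I$.

First take $X=F_i$. There is a short exact sequence

$$0\to K(F_i)\to K(BP)\to K(BP\langle i-1\rangle)\to0.$$

The last two complexes have homology $P$ and $C_i$. Hence $x\mapsto[dx]$ is an isomorphism $C_i/P\to E^2(F_i)$ of total degree $-1$. Also, $\gamma_i$ is an isomorphism $C_i/P\to H_*F_i$ of degree $-1$. So the $E^2$-term and the abutment have the same finite dimension in each total degree. The spectral sequence for $F_i$ therefore collapses.

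Now let $r\in\pi_0E$ and $k\ge0$. The class $ru^{k-w_i}$ gives a $BP$-module map

$$\Sigma^{2k-2w_i}F_i\longrightarrow\Sigma^{2k-2w_i}BP\longrightarrow E.$$

Its source is connective, so it lifts to a $BP$-module map into $e$. On $E^2$-terms the lift sends $[dx]$ to $ru^k[u^{-w_i}dx]$, for every $x\in C_i$. All these classes are therefore permanent cycles. By Lemma 2 for $H(K)$, they span $E^2(e)$ together with the zero line. So the first spectral sequence in (1) collapses.

The map $H\wedge BP\to H$ induces a map from the first spectral sequence in (1) to the second. It is surjective on $E^2$, so the second collapses as well.

For odd $p$, the algebra $K$ is the usual Koszul differential graded algebra computing $\operatorname{Tor}^{BP_*}(P,\pi_*e)$. Theorem A then identifies $H_*e$ with this Tor algebra.

Finally, we have $H\wedge_{BP}e\simeq H\wedge_{H\wedge BP}(H\wedge e)$, and $H_*e$ is free over $P$. Hence

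$$\pi_*(H\wedge_{BP}e)=\mathbb F_p\otimes_PH_*e\cong\mathbb F_p\otimes_PH(K)\cong H(\mathbb F_p\otimes_PK).$$

The last map is a ring map, and it is bijective because $K\cong P\otimes(\mathbb F_p\otimes_PK)$ as a complex of $P$-modules. At every prime, $\mathbb F_p\otimes_PK$ is the Koszul algebra computing $\operatorname{Tor}^{BP_*}(\mathbb F_p,\pi_*e)$. ∎

## 8. Proof of Corollary D

**1.** The subalgebra $C_{n+1}=H_*BP\langle n\rangle$ of $K$ consists of cycles. For $\emptyset\neq I\subseteq\{1,\dots,n\}$ and finite $J\subset\{n+1,n+2,\dots\}$, we have $f_{I\cup J}=f_I\tau_J$ in $H(K)$. Also $S_i=0$ for $n<i\le\infty$. By Lemma 2, $H(K)$ is free over $C_{n+1}$ on those basis elements $u^ksf_I$ with $I\subseteq\{1,\dots,n\}$.

These elements also span the presented algebra over $C_{n+1}$. This follows from $1=f_{\{n\}}$ and the reduction in §6, which introduces no index greater than $n$. So the presented algebra is $H(K)\cong H_*e_n$.

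**2.** For odd $p$, the differential graded algebra $K$ is the tensor product of $C_{n+1}$, with zero differential, and the Koszul algebra of $v_1,\dots,v_n$ over $R[u]$. Apply Theorem A.

**3.** The formula for the square is a case of (2). The class $f_{\{1,2\}}$ has degree $7$. Its image $q(f_{\{1,2\}})=u_1\tau_2$ is a nonzero element of the integral domain

$$R\otimes C=R[\bar\xi_1^{\,2},\bar\xi_2,\bar\xi_3,\dots].$$

So $f_{\{1,2\}}$ is not nilpotent.

On the other hand, $H_*BP\langle n\rangle$ has no odd-degree elements below degree $2^{n+2}-1\ge15$. Every element of degree $7$ in $H_*BP\langle n\rangle\otimes B$ therefore lies in the ideal $H_*BP\langle n\rangle\otimes B_{>0}$, which is nilpotent.

**4.** By Lemma 3, $H_*e_n$ has a finite filtration by subcomodules. Its quotients are sums of even suspensions of the comodules $C_{i+1}=H_*BP\langle i\rangle$, for $1\le i\le n$. By change of rings,

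$$\operatorname{Ext}_{\mathcal A_*}(\mathbb F_p,C_{i+1})=\mathbb F_p[v_0,\dots,v_i],$$

which lies in even stems. So the Adams $E_2$-term of $e_n$ lies in even stems, and the spectral sequence collapses.

With the Bockstein as differential, $C_{i+1}$ is the Koszul complex over $P$ on $t_{i+1},t_{i+2},\dots$. Its homology $\mathbb F_p[t_1,\dots,t_i]$ is even. By the filtration, the Bockstein homology of $H_*e_n$ is even, so all higher Bocksteins vanish.

By the Postnikov filtration, each group $H_m(e_n;\mathbb Z)$ is finitely generated over the Noetherian ring $\pi_0E_n$. Its torsion therefore has finite exponent $p^a$. If $a\ge2$, an element of order $p^a$ would give a nonzero $a$-th Bockstein. Hence $a\le1$. ∎
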